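# Energy-decaying schemes of every order for Maxwell's equations in Havriliak–Negami media: sharp decay and optimal errors for $L^2$ data on arbitrary time meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The backward Euler-type scheme of Yang, Wang and Zeng is the case $p=0$ of discontinuous Galerkin time stepping of degree $p$. We show that its energy law holds for every $p$ and every time mesh. We determine the exact decay rate of the discrete energy, which is $t^{-1-\alpha}$ for $\alpha<1$. We also prove that the error is $O(\tau^{p+1})$ uniformly on $[T,\infty)$, for every $T>0$, assuming only that the initial fields lie in $L^2$. No mesh grading, step-ratio bound or starting correction is needed. The results extend to three-dimensional edge elements.

## 1. Introduction and results

### 1.1 The problem

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. The rescaled Havriliak–Negami (H–N) system of [1] is
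$$\epsilon_\infty\partial_tE+\partial_tP=\operatorname{curl}H,\qquad \partial_tH=-\operatorname{curl}E,\qquad P=\epsilon_\infty\,k*E,\qquad n\times E|_{\partial\Omega}=0 .$$
Here $*$ is convolution on $(0,t)$, and $k$ has Laplace transform
$$\hat k(s)=c_0(1+s^\alpha)^{-\beta},\qquad c_0=\Delta\epsilon/\epsilon_\infty>0,\qquad 0<\alpha,\beta\le1 .$$
We write $\gamma=\alpha\beta$ and $\sigma=1-\gamma$.

Let $\mathcal X=\mathcal Y=L^2(\Omega)^3$, and let $B=\epsilon_\infty^{-1/2}\operatorname{curl}$ with domain $H_0(\operatorname{curl};\Omega)$. On $\mathcal X\times\mathcal Y$ put
$$A(u_1,u_2)=(-B^*u_2,Bu_1),\qquad Q(u_1,u_2)=(u_1,0).$$
Then $A$ is skew-adjoint, and $u=(\sqrt{\epsilon_\infty}E,H)$ solves
$$u'+(k*Qu)'+Au=0,\qquad u(0^+)=u_0. \tag{1.1}$$
We use the mild form $u+k*Qu+A\int_0^tu=u_0$. Up to a constant factor, $k*Qu$ is the polarisation.

We use only that $B$ is closed and densely defined, with compact Moore–Penrose inverse $B^\dagger$. For the curl this is the Maxwell compactness theorem [16]. Fix $\lambda_*>0$ with $\|B^\dagger\|\le1/\lambda_*$.

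### 1.2 Previous results

Yang, Wang and Zeng [1, Theorem 3.1] proved that, for $\alpha<1$, a first-order scheme on a uniform mesh decreases the energy $\|u\|^2+k*\|Qu\|^2$. They proved first-order convergence when $E,H,P$ are $H^2$ in time, with a constant growing exponentially in time [1, Theorem 3.2]. For (1.1) that hypothesis forces $E_0=0$; see Section 8. They left higher order and three-dimensional edge elements open.

The strongest later result I know for this model is by Yin, Zhang, Liu and Li [2]. They proved that the continuous energy is monotone. For $0<\alpha,\beta<1$ they constructed a second-order scheme on uniform meshes with completely monotone weights, and stated a discrete energy law for it. They checked convergence numerically. They also found an order barrier for obtaining such weights from linear multistep convolution quadrature.

For the Cole–Cole case $\beta=1$, second-order energy-stable schemes on uniform meshes are analysed for smooth solutions in [3, 4]. The paper [4] also reports second order at positive times for nonsmooth solutions. Another energy-decaying method is given in [5].

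For related continuous problems, see [6] for decay and [7] for regularity. Discontinuous Galerkin (DG) time stepping is well developed for fractional *diffusion*, including nonsmooth-data estimates at low order [8, 9, 10].

### 1.3 The scheme and the new results

Let $0=t_0<t_1<\cdots\to\infty$ be any mesh. Put $I_n=(t_{n-1},t_n]$, $\tau_n=|I_n|$ and $\tau=\sup_n\tau_n$. Functions of time are extended by zero to $t\le0$. A prime denotes the a.e. derivative, and $\Delta_zv=v-v(\cdot-z)$.

Fix $p\ge0$. The DG solution $U$ is, on each $I_n$, a polynomial of degree at most $p$ with values in the domain of $A$. With $U^0=u_0$ and $U^n=U(t_n)$ for $n\ge1$, it satisfies
$$\int_{I_n}\big(U'+(k*QU)'+AU,\,v\big)\,dt+\big(U(t_{n-1}^+)-U^{n-1},\,v(t_{n-1})\big)=0 \tag{1.2}$$
for all $\mathcal X\times\mathcal Y$-valued polynomials $v$ of degree at most $p$. Define
$$\mathscr E^n=\|U^n\|^2+(k*\|QU\|^2)(t_n).$$
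For $p=0$ on a uniform mesh, these are exactly the scheme and the energy of [1].

Throughout, constants may depend on $\alpha,\beta,c_0,p,\lambda_*$. Any other dependence is stated.

**Theorem 1 (energy law).** For all $0<\alpha,\beta\le1$, all $p$, all meshes and all $u_0\in\mathcal X\times\mathcal Y$, the scheme (1.2) has a unique solution, and
$$\mathscr E^{n-1}-\mathscr E^n=\|U(t_{n-1}^+)-U^{n-1}\|^2+\int_{I_n}\int_0^\infty|k'(z)|\,\|\Delta_zQU(t)\|^2\,dz\,dt\ \ge0 .$$

The remaining theorems assume $\alpha\beta<1$, which excludes only the Debye medium. The condition $u_0\perp\ker A$ removes the static fields. On a convex domain it means $\operatorname{div}E_0=\operatorname{div}H_0=0$ and $H_0\cdot n=0$.

**Theorem 2 (sharp decay).** Let $u_0\perp\ker A$ and $\tau\le\tau_*$, where $\tau_*<\infty$ is arbitrary. With $C=C(\tau_*)$,
$$\|U(t)\|\le C(1+t)^{-2-\alpha}\|u_0\|,\qquad \mathscr E^n\le C(1+t_n)^{-1-\alpha}\mathscr E^0 .$$
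If $\alpha<1$ and $u_0\neq0$, then
$$\lim_{n\to\infty}t_n^{1+\alpha}\mathscr E^n=\frac{c_0\,\alpha\beta}{\Gamma(1-\alpha)}\int_0^\infty\|QU\|^2dt\ \in(0,\infty).$$
If $\alpha=1$, then $\|U(t)\|$ and $\mathscr E^n$ decay exponentially, uniformly over these meshes.

**Theorem 3 (optimal error for $L^2$ data).** For every $T>0$ there are $C_T,\tau_T>0$ such that, for every mesh with $\tau\le\tau_T$ and every $u_0\in\mathcal X\times\mathcal Y$,
$$\sup_{t\ge T}\Big(\|u(t)-U(t)\|+\|(k*Q(u-U))(t)\|\Big)\le C_T\,\tau^{p+1}\|u_0\| .$$

To discretise in space, let $\mathcal X_h$ be a finite-dimensional subspace of the domain of $B$. Put $\mathcal Y_h=B\mathcal X_h$ and $B_h=B|_{\mathcal X_h}:\mathcal X_h\to\mathcal Y_h$. Extend $B_h^\dagger$ by zero on $\mathcal Y_h^\perp$, and set $\varepsilon_h=\|B^\dagger-B_h^\dagger\|$. Let $U_h$ solve (1.2) with $B_h$ in place of $B$, starting from the orthogonal projection of $u_0$ onto $\mathcal X_h\times\mathcal Y_h$.

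**Theorem 4 (full discretisation).** Let $\varepsilon_h\le1$ and $u_0\perp\ker A$. Then Theorems 1 and 2 hold for $U_h$, and for $\tau\le\tau_T$,
$$\sup_{t\ge T}\|u(t)-U_h(t)\|\le C_T(\tau^{p+1}+\varepsilon_h)\|u_0\| .$$
All constants, including $\tau_T$, are independent of $\mathcal X_h$.

For Nédélec edge elements on shape-regular tetrahedral meshes of a convex polyhedron, $\varepsilon_h=O(h)$; see Section 7.

Theorem 1 is short once the scheme of [1] is recognised as a DG method. The main contributions are Theorems 2–4. To my knowledge they are new even for $p=0$, and even for Cole–Cole media. The key tool is Lemma 3.2, a discrete damping estimate that is uniform in both the spatial frequency and the mesh.

The DG framework, the Radau projection and the comparison of inverse operators in Section 7 come from the parabolic theory [11]. Identity (2.4) is standard for Volterra operators [12]. That singular kernels smooth hyperbolic equations is classical [13]; we prove the uniform version that we need.

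## 2. Preliminaries and proof of Theorem 1

### 2.1 The kernel

We use the following known facts [14]. The kernel is $k(t)=c_0t^{\gamma-1}E^\beta_{\alpha,\gamma}(-t^\alpha)$, where $E^\beta_{\alpha,\gamma}$ is the Prabhakar function. It is completely monotone and has integral $c_0$. If $\alpha=1$, then $k(t)=c_0t^{\beta-1}e^{-t}/\Gamma(\beta)$. If $\alpha<1$, then
$$k(t)\sim\frac{c_0\alpha\beta}{\Gamma(1-\alpha)}\,t^{-1-\alpha}\qquad(t\to\infty). \tag{2.1}$$

Bernstein's representation gives $|k^{(j)}(t)|\le C_jt^{-j}k(t/2)$. Together with the series at $t=0$, this yields
$$|k^{(j)}(t)|\le C_j\min(t^{\gamma-1-j},t^{-1-\alpha-j}),\qquad |k'(t)|\ge c_\theta\, t^{\gamma-2}\quad(0<t\le\theta). \tag{2.2}$$
The lower bound holds for every $\theta>0$, with $c_\theta>0$, provided $\gamma<1$.

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. Put $k_d=\chi(\cdot/d)k$ and $k_\infty=k$. These kernels are nonnegative and nonincreasing on $(0,\infty)$, so
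$$\|\Delta_zk_d\|_{L^1(\mathbb R)}=2\int_0^zk_d\le Cz^\gamma. \tag{2.3}$$

If $v$ has locally bounded variation, Fubini's theorem gives $(k_d*v)'=\int_0^\infty|k_d'(z)|\Delta_zv\,dz$ a.e. Applying this to $v$ and to $\|v\|^2$, we get
$$2\big(v,(k_d*v)'\big)=(k_d*\|v\|^2)'+\int_0^\infty|k_d'(z)|\,\|\Delta_zv\|^2dz. \tag{2.4}$$

### 2.2 Piecewise polynomials

Let $V$ be the space of real functions that are polynomials of degree at most $p$ on each $I_n$. Let $\Pi$ be the elementwise $L^2$ projection onto $V$. Let $\delta_n\in V$ be supported in $I_n$, with $\int\delta_nv=v(t_{n-1}^+)$ for $v\in V$. By scaling, $\Pi$ is uniformly bounded on $L^q(I_n)$, and $\|\delta_n\|_1\le C$.

Put $[v]_n=v(t_n^+)-v(t_n)$, where $v(0)=0$, and
$$Dv=v'+\sum_{n\ge1}[v]_{n-1}\delta_n .$$
The Radau projection $Rw\in V$ is defined by two conditions on each $I_n$: $Rw(t_n)=w(t_n)$, and $w-Rw$ is orthogonal to polynomials of degree less than $p$. By scaling,
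$$\|w-Rw\|_{L^\infty(I_n)}\le C\min\big(\operatorname{osc}_{I_n}w,\ \tau_n^{p+1}\|w^{(p+1)}\|_{L^\infty(I_n)}\big). \tag{2.5}$$

If $w$ is absolutely continuous on bounded subintervals of $(0,\infty)$, integration by parts gives
$$DRw=\Pi w'+w(0^+)\delta_1,\qquad \|\Pi w'\|_{L^1(I_n)}\le C\operatorname{osc}_{I_n}w. \tag{2.6}$$
Thus $DR(1*g)=g$ for $g\in V$. Since $V|_{(0,t_N]}$ is finite-dimensional, $D$ is invertible and $v=R(1*Dv)$. Hence
$$|[v]_{n-1}|+\tau_n\|v'\|_{L^\infty(I_n)}\le C\|Dv\|_{L^1(I_n)}. \tag{2.7}$$

Let $J(x,y)=(-y,x)$ on $\mathbb R^2$. For all $\lambda\ge0$ and $W\in V^2$,
$$\|W\|_{L^\infty(I_n)}\le C\big(|W(t_{n-1})|+\|DW+\lambda JW\|_{L^1(I_n)}\big). \tag{2.8}$$
To prove this, rescale $I_n$ to $(0,1]$ and identify $J$ with $i$. We must bound the inverse of $q\mapsto q'+q(0)\delta+i\mu q$ on complex polynomials of degree at most $p$, uniformly in $\mu\in\mathbb R$. If $q$ is in the kernel, testing with $q$ and taking real parts gives $|q(0)|^2+|q(1)|^2=0$. Then $q'+i\mu q=0$, so $q=0$. The inverse therefore exists and is continuous in $\mu$. It tends to zero as $|\mu|\to\infty$, which proves (2.8).

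### 2.3 Reduction to modes

The singular value decomposition of $B$ splits $(\ker A)^\perp$ into orthogonal planes. On each plane $A=\lambda J$ with $\lambda\ge\lambda_*$, and $Q=\operatorname{diag}(1,0)$. Coordinates in $\ker A=\ker B\times\ker B^*$ obey the same equations with $\lambda=0$.

By Parseval's identity it suffices to prove estimates in $\mathbb R^2$, uniformly for
$$\lambda\in\{0\}\cup[\lambda_*,\infty).$$
We work in this setting until Section 7, and put $\Lambda=1+\lambda$. Define
$$L_dW=DW+\Pi(k_d*QW)'+\lambda JW .$$
The scheme reads $L_\infty U=u_0\delta_1$. Equivalently, for any finite $d$,
$$L_dU=\Pi(u_0\delta_1-b*QU),\qquad b=(k-k_d)'. \tag{2.9}$$

### 2.4 Proof of Theorem 1

Taking $v=U$ in (1.2) and using (2.4) gives the identity.

In a single mode, each time step is a square linear system. Let $(x,y)$ solve it with zero initial value and zero history. The identity gives $(k*x^2)(t_n)=0$, so $x=0$. Then $Dy=0$, so $y=0$. This proves existence and uniqueness in each mode.

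It remains to sum the modes. For $U=(x,y)$ the identity gives $k(t_n)\int_0^{t_n}x^2\le|u_0|^2$. The first equation then bounds $\lambda y$ on $(0,t_n]$, and hence $y$; if $\lambda=0$, then $y$ is constant. The second equation bounds $\lambda x$. These bounds depend on the mesh but not on $\lambda$. So the modal series converges in the domain of $A$. ∎

From now on, $\gamma<1$.

## 3. A discrete damping estimate

Let $\tau\le d\le\infty$. Define the step weight $\omega=\omega_n:=e^{t_{n-1}/d}$ on $I_n$. In this section norms are taken over $(0,t_N]$, with $N$ arbitrary. Constants are independent of $N$, $d$, $\lambda$ and the mesh.

We have $\omega(t)\le e^2\omega(s)$ for $0\le t-s\le d$. So Young's convolution inequality holds in the weighted norms, with a factor $e^2$, for kernels supported in $[0,d]$.

**Lemma 3.1.** There are linear maps $\mathcal T,\mathcal S$ on $V|_{(0,t_N]}$ such that $\Pi(k_d*v)'=\mathcal TDv+\mathcal Sv$ and, for $q=1,2$,
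$$\|\omega\mathcal Tv\|_q\le\tfrac14\|\omega v\|_q,\qquad\|\omega\mathcal Sv\|_q\le C\|\omega v\|_q .$$

*Proof.* For $\nu>0$ let $a=(k_d-\nu)_+$. Let $g$ be the elementwise mean of $|Dv|$. For $t\in I_n$,
$$(a*v)'(t)=(a*v')(t)+\sum_{j\le n}a(t-t_{j-1})[v]_{j-1}.$$
By (2.7), $|v'|\le Cg$ and $|[v]_{j-1}|\le C\int_{I_j}g$. For $j<n$ and $s\in I_j$, monotonicity gives $a(t-t_{j-1})\le a(t-s)$. Therefore
$$|(a*v)'(t)|\le C(a*g)(t)+C\tau_n\,a(t-t_{n-1})\,g(t).$$
Since $|\Pi f|\le C\tau_n^{-1}\|f\|_{L^1(I_n)}$ on $I_n$, it follows that
$$|\Pi(a*v)'|\le C\tau_n^{-1}\int_{I_n}a*g+C\|a\|_1\,g\qquad\text{on }I_n .$$
Jensen's and Young's inequalities give $\|\omega\Pi(a*v)'\|_q\le C\|a\|_1\|\omega Dv\|_q$.

Fix $\nu$ so large that $C\|(k-\nu)_+\|_{L^1(0,\infty)}\le\frac14$, and define $\mathcal T$ by $\mathcal TDv=\Pi(a*v)'$. The remaining kernel $\tilde a=\min(k_d,\nu)$ contributes $\mathcal Sv=\Pi(\nu v+\tilde a'*v)$, and $\|\tilde a'\|_1\le\nu$. ∎

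**Lemma 3.2.** There is a constant $M$ with the following property. Let $\lambda\ge\lambda_*$ and $\max(\tau,M\lambda^{-\sigma})\le d<\infty$. If $W\in V^2$ solves $L_dW=\Pi f$, then
$$\|\omega W\|_\infty+\lambda^{\sigma/2}\|\omega W\|_2\le C\|\omega f\|_1. \tag{3.1}$$
Consequently,
$$|W(t)|\le C\int_0^{t_n}e^{-(t-s)/d}|f(s)|\,ds\quad(t\in I_n),\qquad \|W\|_1\le Cd^{1/2}\lambda^{-\sigma/2}\|f\|_1. \tag{3.2}$$

*Proof.* We may assume $f=(f_1,f_2)\in V^2$. Write $W=(x,y)$ and
$$X=\|\omega W\|_2,\qquad Y=\|\omega W\|_\infty,\qquad F=\|\omega f\|_1,\qquad Z=F^2+FY+X^2/d .$$

*Step 1: weighted energy.* Put
$$\mathcal E_n=|W(t_n)|^2+(k_d*x^2)(t_n),\qquad \mathcal D_n=|[W]_{n-1}|^2+\int_{I_n}\int_0^\infty|k_d'(z)|\,|\Delta_zx|^2dz\,dt .$$
Then $\mathcal E_0=0$. Testing with $W$ and using (2.4),
$$\mathcal E_n-\mathcal E_{n-1}+\mathcal D_n=2\int_{I_n}f\cdot W .$$

For $t\in I_n$, monotonicity of $k_d$ gives $(k_d*x^2)(t_n)\le(k_d*x^2)(t)+c_0\sup_{I_n}x^2$. By the inverse inequality for polynomials, $\tau_n\mathcal E_n\le C\int_{I_n}(|W|^2+k_d*x^2)$. Also $\omega_{n+1}^2-\omega_n^2\le C\omega_n^2\tau_n/d$. Hence
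$$\sum_{n<N}(\omega_{n+1}^2-\omega_n^2)\,\mathcal E_n\le CX^2/d. \tag{3.3}$$
Multiplying the energy identity by $\omega_n^2$ and summing by parts, we obtain
$$\max_{n\le N}\omega_n^2\mathcal E_n+\sum_{n\le N}\omega_n^2\mathcal D_n\le CZ. \tag{3.4}$$

*Step 2: the electric component controls the magnetic one.* A direct calculation gives
$$\int_{I_n}(y\,Dx+x\,Dy)=(xy)(t_n)-(xy)(t_{n-1})+[x]_{n-1}[y]_{n-1}.$$
Multiply by $\omega_n^2$ and sum by parts. By (3.3) and (3.4),
$$\int\omega^2(y\,Dx+x\,Dy)\le CZ .$$

By Lemma 3.1, the equations read
$$Dx=(I+\mathcal T)^{-1}(\lambda y+f_1-\mathcal Sx),\qquad Dy=f_2-\lambda x .$$
The map $(I+\mathcal T)^{-1}-I$ has norm at most $\frac13$ in both weighted norms. Substitute these equations, and bound the terms containing $f$ by $CFY$. This gives
$$\tfrac23\lambda\|\omega y\|_2^2\le\lambda\|\omega x\|_2^2+C\|\omega x\|_2\|\omega y\|_2+CZ .$$
Since $\lambda\ge\lambda_*$, we conclude that
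$$X^2\le C\big(\|\omega x\|_2^2+Z/\lambda\big). \tag{3.5}$$

*Step 3: the dissipation controls the electric component.* Let $\ell=K/\lambda$, where $K\ge1$ will be fixed below. Taking $M\ge2K\lambda_*^{-\gamma}$ ensures $\ell\le d/2$. Put $\bar x=\ell^{-1}\mathbf 1_{(0,\ell)}*x$.

On $(0,\ell)$ we have $|k_d'|=|k'|\ge|k'(\ell)|$. Jensen's inequality, (3.4) and (2.2) give
$$\|\omega(x-\bar x)\|_2^2\le\frac1\ell\int_0^\ell\|\omega\Delta_zx\|_2^2\,dz\le\frac{CZ}{\ell\,|k'(\ell)|}\le C_K\lambda^{-\sigma}Z. \tag{3.6}$$

Next, $1*Dy=y+\sum_n\eta_n$, where
$$\eta_n(t)=-\mathbf 1_{I_n}(t)\,[y]_{n-1}\int_t^{t_n}\delta_n .$$
Integrating $\lambda x=f_2-Dy$ over $(t-\ell,t)$ therefore gives
$$K\bar x=\mathbf 1_{(0,\ell)}*f_2-\Delta_\ell y-\sum_n\Delta_\ell\eta_n .$$

The supremum and the total variation of $\eta_n$ are at most $C|[y]_{n-1}|$. So
$$\|\Delta_\ell\eta_n\|_2^2\le\|\Delta_\ell\eta_n\|_\infty\|\Delta_\ell\eta_n\|_1\le C\ell\,|[y]_{n-1}|^2 .$$
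At each time at most two of the functions $\Delta_\ell\eta_n$ are nonzero, and $\omega\le C\omega_n$ where $\Delta_\ell\eta_n\neq0$. Using (3.4) we get
$$\|\omega\bar x\|_2^2\le CK^{-2}(\ell F^2+X^2+\ell Z)\le CK^{-2}X^2+CZ/\lambda, \tag{3.7}$$
with $C$ independent of $K$.

Insert (3.6) and (3.7) into (3.5), and fix $K$ large enough to absorb the term $CK^{-2}X^2$. This gives $\lambda^\sigma X^2\le CZ$. Since $X^2/d\le\lambda^\sigma X^2/M$, a large choice of $M$ yields
$$\lambda^\sigma X^2+Z\le C(F^2+FY). \tag{3.8}$$

*Step 4: the supremum.* By (2.6) and (2.3),
$$\omega_n\|\Pi(k_d*x)'\|_{L^1(I_n)}\le C\omega_n\operatorname{osc}_{I_n}(k_d*x)\le C\tau_n^\gamma Y .$$
So (2.8) and (3.4) give
$$\omega_n\|W\|_{L^\infty(I_n)}\le CZ^{1/2}+C_1\tau_n^\gamma Y .$$
We use this bound when $C_1\tau_n^\gamma\le\frac12$. On the other elements $\tau_n$ is bounded below, and the inverse inequality bounds the left side by $CX$.

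Hence $Y^2\le C(Z+X^2)\le C(F^2+FY)$, so $Y\le CF$. With (3.8), this proves (3.1).

The first bound in (3.2) is (3.1) with $N=n$. For the second, by linearity we may assume that $f$ is supported in one element $I_j$. Then $W=0$ up to $t_{j-1}$, and
$$\|W\|_1\le\|\omega^{-1}\|_{L^2(t_{j-1},\infty)}\,X\le Cd^{1/2}\omega_j^{-1}\cdot\lambda^{-\sigma/2}\omega_j\|f\|_1 .\qquad∎$$

## 4. Proof of Theorem 2

Let $\lambda\ge\lambda_*$ and $|u_0|=1$. Take $d\ge\max(2,\tau_*,M\lambda_*^{-\sigma})$. Until $d$ is fixed, constants are independent of it.

The function $b$ in (2.9) vanishes for $t\le d/2$. By (2.2),
$$|b(t)|\le Cd^{-2-\alpha}/\psi(t),\qquad\psi(t)=(1+t/d)^{2+\alpha}.$$
Splitting the integral at $t/2$ gives $(1/\psi)*(1/\psi)\le Cd/\psi$. With $Y_N=\sup_{(0,t_N]}\psi|U|<\infty$, we obtain
$$|b*QU|\le Cd^{-1-\alpha}Y_N/\psi\qquad\text{on }(0,t_N].$$

Apply the first bound in (3.2) to (2.9). Since $\psi(t)/\psi(s)\le\psi(|t-s|)$ and $t_n\le t+d$ for $t\in I_n$, we get
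$$Y_N\le C+Cd^{-\alpha}Y_N .$$
Fix $d$ large and let $N\to\infty$. This proves $|U(t)|\le C(1+t)^{-2-\alpha}$.

In particular, the right side of (2.9) has bounded $L^1$ norm. The second bound in (3.2) then gives an estimate that we need later:
$$\|U\|_{L^1(0,\infty)}\le C\lambda^{-\sigma/2}. \tag{4.1}$$

Now sum over the modes, and split $(k*\|QU\|^2)(t)$ at $s=t/2$. The part with $s>t/2$ is $O((1+t)^{-4-2\alpha})\|u_0\|^2$, and so is $\|U(t)\|^2$. For $s\le t/2$ we have $t^{1+\alpha}k(t-s)\le C$. This proves the energy bound for $t_n\ge1$, and Theorem 1 gives it for $t_n\le1$. The limit follows from (2.1) by dominated convergence.

To see that the limit is positive, suppose a mode $U=(x,y)$ has $x\equiv0$. The second equation gives $y\equiv y_0$, and decay forces $y_0=0$. The first equation then gives $x_0=0$.

If $\alpha=1$, repeat the argument with $\psi(t)=e^{t/(2d)}$. Now $|b(t)|\le Ce^{-t}\mathbf 1_{t\ge d/2}$, so $\|\psi b\|_1\le Ce^{-d/4}$. Hence $Y_N\le C+Cde^{-d/4}Y_N$. For large $d$ this gives exponential decay of $U$. Since $k$ also decays exponentially, so does $\mathscr E^n$. ∎

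## 5. The exact solution

In a single mode, (1.1) is the Volterra equation
$$u+\kappa*u=u_0,\qquad\kappa(t)=k(t)Q+\lambda J\quad(t>0).$$
Every locally integrable matrix kernel has a locally integrable resolvent $r$, satisfying $r+\kappa*r=r+r*\kappa=\kappa$ [15, Chapter 2]. Thus $u=Gu_0$, where $G=I-1*r$. Multiplying the equation by $u$ and using (2.4) gives $|G(t)|\le1$.

### 5.1 A symbol class

Let $\Sigma$ consist of the continuous matrix- or operator-valued functions $a$ on $\mathbb R$ that are smooth away from $0$ and satisfy, for some $\mu$,
$$|a^{(j)}(\xi)|\le C|\xi|^{\alpha/2-j}\quad(0<|\xi|\le2,\ j=1,2),$$
$$|a^{(j)}(\xi)|\le C_j|\xi|^{\mu-\sigma j}\quad(|\xi|\ge1,\ j\ge0).$$
This class is an algebra. It contains the polynomials and $\hat k(i\xi)$.

For $a\in\Sigma$, the inverse Fourier transform $\check a$ is smooth on $(0,\infty)$, and
$$|\check a^{(j)}(t)|\le C_{j,\theta}\,t^{-1-\alpha/2}\qquad(t\ge\theta>0). \tag{5.1}$$
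The constants depend on $a$ only through $\mu$ and the constants above.

To prove this, it suffices to treat $j=0$, because $(i\xi)^ja\in\Sigma$. Split $a=a_0+a_1$ with a smooth cutoff, so that $a_0$ is supported in $[-2,2]$ and $a_1$ vanishes on $[-1,1]$. Since $\sigma>0$, all sufficiently high derivatives of $a_1$ are integrable. So $|\check a_1(t)|\le C_lt^{-l}$ for all large $l$.

For $a_0$, split the integral at $|\xi|=2z$ to get $\|\Delta_za_0'\|_{L^1(\mathbb R)}\le Cz^{\alpha/2}$. Then $t|\check a_0(t)|\le C\|\Delta_{\pi/t}a_0'\|_{L^1(\mathbb R)}\le Ct^{-\alpha/2}$. This proves (5.1).

### 5.2 Uniform smoothing

**Lemma 5.1.** For $\lambda\ge\lambda_*$, the function $\hat G(i\xi)$ belongs to $\Sigma$ uniformly in $\lambda$. Moreover,
$$|G^{(j)}(t)|\le C_{j,\theta}\,\Lambda^{-1}t^{-1-\alpha/2}\qquad(t\ge\theta>0). \tag{5.2}$$
This holds for all $j\ge0$ if $\lambda\ge\lambda_*$, and for all $j\ge1$ if $\lambda=0$. In both cases,
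$$\|r\|_{L^1(\mathbb R)}\le C\Lambda,\qquad\|\Delta_zr\|_{L^1(\mathbb R)}\le C\Lambda^2z^\gamma\quad(0<z\le1). \tag{5.3}$$

*Proof.* Let $\lambda\ge\lambda_*$, and put $\mathsf M(\xi)=i\xi(I+\hat k(i\xi)Q)$. The matrix $\mathsf M+\lambda J$ has entries of size $O(|\xi|+\lambda)$. Its determinant is $\lambda^2-\xi^2(1+\hat k(i\xi))$.

If $2(1+c_0)\xi^2\le\lambda^2$, the determinant has modulus at least $\lambda^2/2$. Otherwise $|\xi|\ge c\lambda\ge c\lambda_*$. The formula for $\hat k$ then gives $|\operatorname{Im}\hat k(i\xi)|\ge c|\xi|^{-\gamma}$, so the modulus is at least $c|\xi|^{2-\gamma}$.

Thus the Laplace transform of $G$ extends continuously to the imaginary axis, where it is the distributional Fourier transform of $G$. It satisfies
$$\hat G=(\mathsf M+\lambda J)^{-1},\qquad|\hat G|\le C(1+|\xi|)^{-\sigma}.$$

The $j$th derivative of $\hat G$ in $\xi$ is a linear combination of products $\hat G\mathsf M^{(j_1)}\hat G\cdots\mathsf M^{(j_l)}\hat G$, with all $j_i\ge1$ and $\sum j_i=j$. For $|\xi|\ge1$ we have $|\mathsf M^{(j_i)}|\le C|\xi|^{1-j_i}\le C|\xi|^{\sigma(1-j_i)}$. So each product is $O(|\xi|^{-\sigma(1+j)})$. Near $0$ the same formula gives $|\partial_\xi\hat G|\le C$ and $|\partial_\xi^2\hat G|\le C|\xi|^{\alpha-1}$.

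Hence $\hat G\in\Sigma$ uniformly, and so is $\lambda J\hat G=I-\mathsf M\hat G$. Now (5.1) gives (5.2).

If $\lambda=0$, then $\hat r=\hat k(1+\hat k)^{-1}Q$. This lies in $\Sigma$ because $\operatorname{Re}\hat k\ge0$ on the closed right half-plane. Since $G'=-r$ for $t>0$, (5.2) follows for $j\ge1$.

For (5.3), write the resolvent equation as $r+k*Qr=kQ+\lambda JG$. The Volterra operator on the left is invertible on $L^1(0,2)$ and independent of $\lambda$. So $\|r\|_{L^1(0,2)}\le C\Lambda$.

Next, $\Delta_zr=\Delta_z\kappa-(\Delta_z\kappa)*r$, and $\|\Delta_z\kappa\|_1\le C\Lambda z^\gamma$ by (2.3). This gives both bounds on $(-\infty,2)$. On $(2,\infty)$ they follow from (5.2) with $j=1,2$. ∎

## 6. Proof of Theorem 3

Assume $|u_0|=1$ and $T\le1$. In this section constants may depend on $T$. We take $\tau\le1$ sufficiently small, independently of $\lambda$.

### 6.1 An error representation

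Introduce the iterated solution $\tilde U=u_0-\kappa*U$, as is usual for projection methods for integral equations. By (2.6) and the scheme, $DR\tilde U=DU$. So $U=R\tilde U$.

Put $\rho=\tilde U-U=(I-R)\tilde U$. Then $U+\kappa*U=u_0-\rho$, and therefore
$$u-U=\rho-r*\rho,\qquad\rho=(I-R)(u+r*\rho). \tag{6.1}$$

Lemma 3.1 with $d=\infty$ and $q=1$ gives $\|DU\|_1\le C(1+\Lambda\|U\|_1)$ on any interval $(0,t_n]$. By (2.7), the total variation of $U$ obeys the same bound, and hence so does $\|\tilde U'\|_1$. By (2.5),
$$\|\rho\|_{L^1(0,t_n)}\le C\tau\big(1+\Lambda\|U\|_{L^1(0,t_n)}\big).$$

On each element, $\rho$ is orthogonal to polynomials of degree less than $p$. Thus, for any smooth matrix function $\Phi$,
$$\Big|\int_0^{t_n}\Phi\rho\Big|\le C\tau^{p+1}\|\Phi^{(p)}\|_{L^\infty(0,t_n)}\big(1+\Lambda\|U\|_{L^1(0,t_n)}\big). \tag{6.2}$$

**Lemma 6.1.** Let $\lambda\ge\lambda_*$, and let $\phi\in C^\infty(\mathbb R)$ vanish on $(-\infty,0]$. Then
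$$\|\phi*(u-U)\|_\infty\le C\tau^{p+1}\lambda^{-\sigma/2}\|\phi^{(p+2)}\|_1 .$$

*Proof.* By (6.1), $\phi*(u-U)=\Psi*\rho$, where $\Psi=G*\phi'$. The equation $G+k*QG+\lambda J(1*G)=I$ gives $|1*G|\le(2+c_0)/\lambda$. Hence
$$\|\Psi^{(p)}\|_\infty=\|(1*G)*\phi^{(p+2)}\|_\infty\le C\lambda^{-1}\|\phi^{(p+2)}\|_1 .$$
Apply (6.2) with $\Phi=\Psi(t-\cdot)$ and $t_n\ge t$, and use (4.1). ∎

### 6.2 Low frequencies: $\Lambda\le\tau^{-\gamma/4}$

By (2.5) and (5.3), on any interval $(0,t_N]$,
$$\|(I-R)(r*v)\|_\infty\le C\Lambda^2\tau^\gamma\|v\|_\infty\le C\tau^{\gamma/2}\|v\|_\infty. \tag{6.3}$$
Since $u=u_0-r*u_0$, the second identity in (6.1) gives $\|\rho\|_\infty\le C\tau^{\gamma/2}(1+\|\rho\|_\infty)$. Hence $\|\rho\|_\infty\le C\tau^{\gamma/2}$ on $(0,\infty)$. The first identity in (6.1) then gives $\|U\|_\infty\le C$.

We now improve the bound on $\rho$ away from $t=0$. Fix an integer $l\ge2(p+2)/\gamma$, put $\theta=T/(8l)$, and assume $\tau\le\theta$. Split $r=r_0+r_1$ with $r_0=\chi(\cdot/\theta)r$.

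By (5.2), $r_1$ is smooth and $\|r_1^{(j)}\|_1\le C_j/\Lambda$. In particular, $r_0$ satisfies (5.3). Also, the derivative of order $p+1$ of $u+r_1*\rho$ is bounded by $C/\Lambda$ on $[\theta,\infty)$.

Put $S(t)=\sup_{s\ge t}|\rho(s)|$. The kernel $r_0$ is supported in $[0,\theta]$, and elements have length at most $\theta$. So (6.1), (2.5) and the argument for (6.3) give
$$S(t)\le C\Lambda^{-1}\tau^{p+1}+C\tau^{\gamma/2}S(t-2\theta)\qquad(t\ge2\theta).$$
Iterating $l$ times and using $\tau\le\Lambda^{-1}$, we find
$$S(T/4)\le C\Lambda^{-1}\tau^{p+1}+C\tau^{p+2}\le C\Lambda^{-1}\tau^{p+1}. \tag{6.4}$$

Choose a node $t_m\in[T/4,T/2]$. For $t\ge T$,
$$|(r*\rho)(t)|\le\Big|\int_0^{t_m}r(t-s)\rho(s)\,ds\Big|+\|r\|_1S(T/4)\le C\tau^{p+1}. \tag{6.5}$$
For the first term we used (6.2), the bound $\|U\|_\infty\le C$, and $|r^{(p)}(t-s)|\le C/\Lambda$. For the second we used (5.3) and (6.4).

By (6.1), (6.4) and (6.5), $|u(t)-U(t)|\le C\tau^{p+1}$ for $t\ge T$.

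### 6.3 High frequencies: $\Lambda>\tau^{-\gamma/4}$

Here $\lambda\ge\lambda_*$. Choose
$$d=\tau^{\gamma\sigma/(8(p+3))},\qquad\text{so that}\qquad\lambda^{-\sigma/2}\le Cd^{\,p+3}.$$
For small $\tau$ we have $\max(\tau,M\lambda^{-\sigma})\le d\le T/4$. So Lemma 3.2 applies.

By (2.2), the function $b=(k-k_d)'$ satisfies $\|b^{(j)}\|_1\le C_jd^{-1-j}$. Lemma 6.1 therefore gives
$$\|b*(u-U)\|_\infty\le C\tau^{p+1}. \tag{6.6}$$

Put $w(t)=(1-\chi(4t/T))u(t)$. This function is smooth, vanishes near $0$, and equals $u$ for $t\ge T/4$. By (5.2), $\|w^{(j)}\|_\infty\le C_j/\lambda$.

Write $\mathcal L_dv=v'+(k_d*Qv)'+\lambda Jv$, and set
$$g=\mathcal L_d(u-w)=-b*Qu-\mathcal L_dw\qquad(t>0).$$
The first expression shows that $g=0$ for $t>T/2$. The second shows that $|g|\le C/d$.

Define a projection $W\in V^2$ of $w$, of Ritz–Volterra type, by
$$W+R(k_d*QW)=R(w+k_d*Qw).$$
The map $v\mapsto R(k_d*Qv)$ has norm at most $Cd^\gamma\le\frac12$ in the supremum norm. So $W$ exists and is bounded. The difference $\eta=w-W$ satisfies $\eta+R(k_d*Q\eta)=(I-R)w$, and hence
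$$\|\eta\|_\infty\le C\tau^{p+1}/\lambda. \tag{6.7}$$

Apply $D$ to the equation defining $W$. By (2.6), $L_dW=\Pi(\mathcal L_dw-\lambda J\eta)$. Subtracting this from (2.9) gives
$$L_d(U-W)=\Pi\big(u_0\delta_1+g+b*Q(u-U)+\lambda J\eta\big).$$
The first two terms are supported in $[0,T/2]$ and have $L^1$ norm at most $C/d$. The last two are bounded by $C\tau^{p+1}$, by (6.6) and (6.7). So for $t\ge T$, (3.2) yields
$$|U(t)-W(t)|\le Cd^{-1}e^{-T/(2d)}+Cd\,\tau^{p+1}\le C\tau^{p+1}.$$
The last step holds because $d$ is a fixed positive power of $\tau$. With (6.7), we obtain $|u(t)-U(t)|\le C\tau^{p+1}$ for $t\ge T$.

### 6.4 The polarisation

For $\lambda\ge\lambda_*$, split $k=k_{T/2}+(k-k_{T/2})$. The first part is controlled by the field estimate just proved, with $T/2$ in place of $T$. The second part is controlled by Lemma 6.1.

For $\lambda=0$ we have $k*Q(u-U)=\tilde U-u=r*\rho$, and (6.5) applies.

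All bounds are uniform in $\lambda$. Summing over the modes proves Theorem 3. ∎

## 7. Proof of Theorem 4

We have $\|B_h^\dagger\|\le1+1/\lambda_*$. So Theorems 1–3 and Lemma 5.1 apply to $B_h$ with uniform constants.

Let $A_h$ be the operator built from $B_h$. Since $\ker A_h=\ker B_h\times\{0\}\subset\ker A$, the projected initial value is orthogonal to $\ker A_h$. This proves the first assertion.

Let $\mathbf G(t)$ be the solution operator of (1.1) on the range of $A$, extended by zero on the orthogonal complement. Define $\mathbf G_h(t)$ in the same way from the range of $A_h$. Then $u=\mathbf Gu_0$, and Theorem 3 bounds $\mathbf G_hu_0-U_h$. It remains to compare $\mathbf G$ and $\mathbf G_h$.

By Lemma 5.1, their Fourier transforms lie in $\Sigma$ uniformly. The equations give
$$\hat{\mathbf G}=A^\dagger(I-\mathsf M\hat{\mathbf G}),\qquad\hat{\mathbf G}_h=(I-\hat{\mathbf G}_h\mathsf M)A_h^\dagger .$$
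Consequently,
$$\hat{\mathbf G}-\hat{\mathbf G}_h=(I-\hat{\mathbf G}_h\mathsf M)\,(A^\dagger-A_h^\dagger)\,(I-\mathsf M\hat{\mathbf G}).$$
The middle factor is independent of $\xi$ and has norm $\varepsilon_h$. The outer factors lie in $\Sigma$ uniformly. By (5.1), $\|\mathbf G(t)-\mathbf G_h(t)\|\le C_T\varepsilon_h$ for $t\ge T$. ∎

**Edge elements.** Up to scaling, $v=B^\dagger f$ and $v_h=B_h^\dagger f$ are the first components of the exact and discrete solutions of the mixed Hodge Laplacian with datum $f$. Theorem 3.11 of [17] gives
$$\|v-v_h\|\le C\big(\operatorname{dist}_{L^2}(v,\mathcal X_h)+\eta_h\|f\|\big),$$
where $\eta_h=O(h)$ on a convex polyhedron. Its hypothesis is the existence of uniformly $L^2$-bounded commuting projections. For Nédélec spaces with essential boundary conditions on shape-regular meshes, these are constructed in [18]. Convexity also gives $\|v\|_{H^1}\le C\|f\|$. Hence $\varepsilon_h\le Ch$, with $C$ depending on the domain and the element family.

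## 8. Sharpness and scope

Consider a mode with $\lambda\ge\lambda_*$ and $u_0=(0,1)$. Its exact solution $u=(x,y)$ satisfies
$$\hat y(s)=\frac{s(1+\hat k(s))}{s^2(1+\hat k(s))+\lambda^2}. \tag{8.1}$$

**The decay exponents are optimal for $\alpha<1$.** For the energy this is part of Theorem 2. Suppose the field bound held, uniformly in the mesh, with exponent $2+\alpha+\varepsilon$, where $0<\varepsilon<1-\alpha$. By Theorem 3 it would hold for $u$. Then $\hat y(s)$ would be an affine function plus $O(s^{1+\alpha+\varepsilon})$ as $s\downarrow0$. But (8.1) gives
$$\lambda^2\hat y(s)=(1+c_0)s-c_0\beta s^{1+\alpha}+o(s^{1+\alpha}),$$
a contradiction.

**The order $p+1$ is optimal.** The function $y$ tends to zero by (5.2). It does not vanish identically on $[T,\infty)$. Otherwise $\hat y$ would be entire, and (8.1) would make $\hat k$ meromorphic on $\mathbb C$, which is false for $\gamma<1$. So $y^{(p+1)}\ne0$ somewhere in $(T,\infty)$. On uniform meshes, no piecewise polynomial of degree $p$ approximates $y$ there to $o(\tau^{p+1})$.

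**The restriction $T>0$ is necessary.** In any mode, the Volterra equation gives
$$x(t)=x_0-\frac{c_0\,x_0}{\Gamma(1+\gamma)}\,t^\gamma+o(t^\gamma)\qquad(t\downarrow0).$$
If $x_0\ne0$ and $\tau_1$ is small, every polynomial of degree $p$ has error at least $c\tau_1^\gamma$ on $I_1$. The same expansion shows that $E$ cannot be $H^2$ in time up to $t=0$ unless $E_0=0$.

**Scope.** As in the analysis of [1], the medium is homogeneous and the memory integrals are evaluated exactly. The effect of fast convolution is not analysed here, and the dependence of the constants on $p$ is not tracked.
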